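# Ergodic decomposition of non-Archimedean Hua measures: symmetric, alternating and Hermitian matrices, and all real parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis decomposed Neretin's Hua measures on infinite $p$-adic matrices for $s>-1$ and posed the same problem for symmetric matrices. We solve it for general, symmetric, alternating and Hermitian matrices, over every non-Archimedean local field and for every real parameter, including those for which the measure is infinite. The ergodic components are indexed by finite modules with a perfect pairing $(G,b)$, with weights $|G|^{-\sigma}/|\mathrm{Aut}(G,b)|$. We also classify all ergodic invariant probability measures in these classes. This removes the assumption of odd residue characteristic from the Bufetov–Qiu classification for symmetric matrices.

## 1. Introduction

### 1.1. Previous results and what is new

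Neretin [N] constructed Hua measures on infinite general, symmetric and skew-symmetric matrices over $\mathbb Q_p$. He treated $s>-1$ in the first case and $s\ge0$ in the other two. To my knowledge, the best previous results are the following.

* **Decomposition.** For general matrices and $s>-1$, Assiotis [A] showed that the decomposing measure is a Hall–Littlewood measure on partitions, generated by a Markov chain. Van Peski [V] gave a second proof. The symmetric case is posed as a problem in [A], with the prediction that it also has a Markov chain structure.
* **Classification.** Bufetov and Qiu [BQ] classified ergodic probability measures on general matrices, and on symmetric matrices in odd residue characteristic. Qiu [Q1] treated skew-symmetric matrices in characteristic different from 2. The unramified Hermitian case is proposed by Shen and Van Peski [SV].

This paper proves three theorems.

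* **Theorem A** gives the decomposition in all these classes, over all non-Archimedean local fields, for all real parameters. It solves Assiotis's problem, including $p=2$. For general matrices it extends his theorem to $s\le-1$, the analogue of the infinite measures studied over $\mathbb C$ in [B1, Q2].
* **Theorem B** computes the law of the singular numbers and finds the predicted Markov chain.
* **Theorem C** classifies all ergodic measures. The new cases are symmetric matrices in residue characteristic 2, Hermitian matrices (unramified or ramified), and alternating matrices in characteristic 2.

The proofs use none of the earlier decomposition or classification theorems.

### 1.2. Setting

Let $F$ be a non-Archimedean local field of any characteristic, with ring of integers $O$, uniformizer $\pi$ and residue field of size $q$. Put $t=1/q$ and $(a;Q)_n=\prod_{j=0}^{n-1}(1-aQ^j)$. Fix one of the following classes.

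| Class | $K$ | $x\mapsto\bar x$ | $\epsilon$ | $S$ |
|---|---|---|---|---|
| Mat | $F\times F$ | swap | $1$ | $F$, embedded diagonally |
| Sym | $F$ | identity | $1$ | $F$ |
| Alt | $F$ | identity | $-1$ | $0$ |
| Her$^u$ | unramified quadratic extension | conjugation | $1$ | $F$ |
| Her$^r$ | ramified separable quadratic extension | conjugation | $1$ | $F$ |

Let $R$ be the integral closure of $O$ in $K$. Put $\varpi=\pi$, except in Her$^r$, where $\varpi$ is a uniformizer of $K$. Write $X^*=\bar X^T$ and $Z[X]=X^*ZX$. For $0\le n\le\infty$ set
$$\mathcal X_n=\{Z\in\mathrm{Mat}_n(K):Z^*=\epsilon Z,\ Z_{ii}\in S\},\qquad L_n=\mathcal X_n\cap\mathrm{Mat}_n(R).$$
Then $x^*Zx\in S$ for every finitely supported vector $x$. The upper left $n\times n$ corner of $Z$ is denoted $Z_n$. Haar measures give $L_n$ and $R^n$ mass one.

The group $\mathrm{GL}(\infty,R)=\bigcup_n\mathrm{GL}(n,R)$ acts on $\mathcal X_\infty$ by $Z\mapsto Z[g]$. The words *invariant* and *ergodic* refer to this action. In class Mat we have $Z=(A,A^T)$ with $A$ an arbitrary matrix over $F$, and the action is the two-sided action of $\mathrm{GL}(\infty,O)^2$ on $A$.

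For finite $n$ and $\sigma\in\mathbb R$, define
$$\Gamma(Z)=[R^n+ZR^n:R^n],\qquad m_n^\sigma=\Gamma(Z)^{-\sigma-n}\,dZ\quad\text{on }\mathcal X_n .$$
Up to normalization these are Neretin's measures, with
$$\sigma=s/2\ \ (\mathrm{Mat}),\qquad \sigma=s+1\ \ (\mathrm{Sym}),\qquad \sigma=s-1\ \ (\mathrm{Alt}).$$
Indeed, $\Gamma$ is his function $\gamma$ in Sym and Alt, and is $\gamma(A)^2$ in Mat.

Put $u=q^{-\sigma}$ and $z=u^2$. Define $c_n$ by the table below when the stated condition holds, and put $c_n=\infty$ otherwise. The one exception is that $c_0=1$ in Alt for every $\sigma$. Put $C_n=\prod_{k\ge n}c_k$, which is finite for all large $n$.

| Class | $c_n$ | Condition | $C_0<\infty$ iff | $1/C_0$ in that range |
|---|---|---|---|---|
| Mat | $\frac{(1-zt^{2n+1})(1-zt^{2n+2})}{(1-zt^{n+1})^2}$ | $zt^{n+1}<1$ | $\sigma>-\frac12$ | $(zt;t)_\infty$ |
| Sym | $\frac{(1+ut^n)(1-ut^{n+1})}{1-zt^n}$ | $zt^n<1$ | $\sigma>0$ | $(1-u)(zt;t^2)_\infty$ |
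| Alt | $\frac{1-zt^{2n+2}}{1-zt^{n+2}}$ | $zt^{n+2}<1$ | $\sigma>-\frac32$ | $(zt^3;t^2)_\infty$ |
| Her$^u$ | $\frac{(1+zt^{2n+1})(1-zt^{2n+2})}{1-z^2t^{2n+2}}$ | $zt^{n+1}<1$ | $\sigma>-\frac12$ | $(zt;-t)_\infty$ |
| Her$^r$ | $\frac{1-zt^{2n+2}}{1-zt^{n+1}}$ | $zt^{n+1}<1$ | $\sigma>-\frac12$ | $(zt;t^2)_\infty$ |

Proposition 2 below shows that the corner map sends $m^\sigma_{n+1}$ to $c_nm_n^\sigma$. We therefore define the **Hua measure** $M^\sigma$ as the measure on $\mathcal X_\infty$ whose $n$-th corner is $C_nm_n^\sigma$ whenever $C_n<\infty$. These marginals are sigma-finite, so there is at most one such measure. When $C_0<\infty$, the measure $M^\sigma/C_0$ is the Hua probability measure.

The total masses of the $m_n^\sigma$ are local Siegel series of the zero matrix (see [Sh]), and I claim no novelty for those constants.

### 1.3. Results

A **linking form** is a finite $R$-module $G$ with a nondegenerate biadditive map $b:G\times G\to K/R$ satisfying
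$$b(xa,yc)=\bar a\,b(x,y)\,c,\qquad b(y,x)=\epsilon\,\overline{b(x,y)},\qquad b(x,x)\in(S+R)/R .$$
Let $\mathcal L$ be the countable set of isometry classes of linking forms, including $G=0$.

Given $(G,b)$, let $x_1,x_2,\dots$ be independent uniform elements of $G$. Their Gram matrix $(b(x_i,x_j))$ is an element of $\mathcal X_\infty/L_\infty$. Choose $Z$ in this coset according to the translated Haar measure of $L_\infty$, and let $\mu_{G,b}$ be the law of $Z$.

**Theorem A.** *In every class and for every $\sigma\in\mathbb R$, the Hua measure exists, has total mass $C_0$, and equals*
$$\boxed{\,M^\sigma=\sum_{(G,b)\in\mathcal L}\frac{|G|^{-\sigma}}{|\mathrm{Aut}(G,b)|}\;\mu_{G,b}\,}\tag{1}$$
*The $\mu_{G,b}$ are ergodic probability measures carried by disjoint invariant Borel sets, and (1) is the unique decomposition of $M^\sigma$ into ergodic probability measures.*

*The sequence $\Gamma(Z_n)$ is nondecreasing and almost everywhere eventually constant. Let $\tau$ be the first time it takes its final value. If $C_0<\infty$, then under $M^\sigma/C_0$*
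$$\mathbb P(\tau\le n\mid Z_n)=1/C_n.\tag{2}$$

Say that $G$ has **type** $\lambda$, a partition, if $G\cong\bigoplus_jR/\varpi^{\lambda_j}$. In Alt we require $G\cong\bigoplus_j(R/\varpi^{\lambda_j})^2$ instead. The type records the positive singular numbers of all large corners of $Z$. Put
$$r_k=\#\{j:\lambda_j\ge k\},\qquad d_k=r_k-r_{k+1}\qquad(k\ge1).$$
Let $w(\lambda)$ be the total weight in (1) of the forms of type $\lambda$.

For Mat, Alt and Her$^u$, take respectively $(Q,y)=(t,z)$, $(t^2,zt)$ and $(-t,-z)$, and put
$$A(r)=y^rQ^{r^2},\qquad E(d)=\frac1{(Q;Q)_d},\qquad f(r)=\frac1{(Q;Q)_r(yQ;Q)_r}.$$
For Sym put
$$A(r)=u^rt^{r(r-1)/2},\qquad E(d)=\frac1{(t^2;t^2)_{\lfloor d/2\rfloor}},$$
$$f(2m+1)=\frac1{(1-u)(t^2;t^2)_m(zt;t^2)_m},\qquad f(2m)=(1-ut^{2m})f(2m+1).$$
The function $f$ is used only when $C_0<\infty$.

**Theorem B.**

1. *In these four classes, $w(\lambda)=\prod_kA(r_k)E(d_k)$ for every real $\sigma$. In Her$^r$,*
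$$w(\lambda)=\prod_k\frac{u^{r_k}\,t^{r_k(r_k-(-1)^k)/2}}{(t^2;t^2)_{\lfloor d_k/2\rfloor}}$$
*if $d_k$ is even for every odd $k$, and $w(\lambda)=0$ otherwise.*
2. *In the first four classes, suppose $C_0<\infty$. Under $w/C_0$, the sequence $r_1,r_2,\dots$ is a Markov chain with initial law $A(r)f(r)/C_0$ and kernel*
$$P(r,r')=E(r-r')A(r')f(r')/f(r),\qquad 0\le r'\le r.$$
3. *In Sym with $q$ odd, $(G,b)$ is an orthogonal sum of forms $\pi^{-k}\mathrm{diag}(1,\dots,1,\delta_k)$ on $(O/\pi^k)^{d_k}$, over those $k$ with $d_k>0$. Given $\lambda$, the square classes of the units $\delta_k$ are independent. The probability that $(-1)^{\lfloor d_k/2\rfloor}\delta_k$ is a square is $1/2$ for odd $d_k$, and $(1+t^{d_k/2})/2$ for even $d_k$.*

For Mat and $s>-1$, Theorems A and B contain the main theorem of [A]. Part 3 expresses the symmetric answer in the parameters of [BQ].

Weights of this kind are familiar from Cohen–Lenstra theory [CL, CKLPW, BKLPR]. The $(Q,y)$ chain is Fulman's [F1]. The symmetric chain at $s=0$ appears in [F2], in connection with sandpile groups.

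For the classification, let $\mathfrak a$ be $0$ or $\varpi^kR$ with $k\in\mathbb Z$. Define the compact group
$$H_n(\mathfrak a)=\{Y+\epsilon Y^*:Y\in\mathrm{Mat}_n(\mathfrak a)\}\subset\mathcal X_n\qquad(n\le\infty).$$
Let $B\in\mathcal X_\infty$ satisfy $B_{ij}\to0$ as $i+j\to\infty$. Let $\rho_{\mathfrak a,B}$ be the law of $B[X]+U$, where $X$ is an infinite matrix with independent Haar entries in $R$, and $U$ is an independent Haar element of $H_\infty(\mathfrak a)$.

**Theorem C.** *In every class, the following hold.*

1. *The ergodic invariant probability measures on $\mathcal X_\infty$ are exactly the $\rho_{\mathfrak a,B}$.*
2. *We have $\rho_{\mathfrak a,B}=\rho_{\mathfrak a',B'}$ if and only if $\mathfrak a=\mathfrak a'$ and, for every $k\ge1$, some $g\in\mathrm{GL}(\infty,R)$ satisfies*
$$B[g]-B'\in H_\infty(\mathfrak a)+\pi^kL_\infty.$$
3. *An ergodic invariant measure is finite if one of its corner marginals is finite on compact sets.*

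Suppose $\mathfrak a\ne0$, and exclude Sym with $\operatorname{char}F=2$. Then $H_\infty(\mathfrak a)$ contains some $\pi^kL_\infty$. In that case the parameter $B$ is simply a finitely supported matrix, up to congruence modulo $H_\infty(\mathfrak a)$.

The list in [BQ] does not suffice over $\mathbb Q_2$. For independent Haar $x_i,y_i\in\mathbb Z_2$, the matrix $(x_iy_j+x_jy_i)$ has even diagonal entries and some odd off-diagonal entries. No sum of independent matrices $c\,(x_ix_j)$ and a Haar symmetric matrix over $2^k\mathbb Z_2$ has this property.

## 2. Adding a row and a column

**Lemma 1.** *Let $Z\in\mathcal X_n$, $v\in K^n$ and $\Lambda=R^n+ZR^n$. Write $\{y\in R:vy\in\Lambda\}=aR$, with $a\in R\cap K^\times$. There is $w_0\in S$, depending only on $Z$, $v$ and $a$, such that for all $w\in S$*
$$\Gamma\begin{pmatrix}Z&v\\ \epsilon v^*&w\end{pmatrix}=\Gamma(Z)\,|R/aR|^2\,\Gamma(a\bar aw-w_0).$$

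*Proof.* The ring $R$ is a discrete valuation ring or a product of two. Hence open ideals have the stated form, and $\Lambda$ is free of rank $n$. Its dual is
$$\Lambda^\sharp=\{x:x^*\Lambda\subset R\}=\{x\in R^n:Zx\in R^n\},$$
and $\Lambda^{\sharp\sharp}=\Lambda$. Put $J=R+v^*\Lambda^\sharp$. By duality, $\bar yJ\subset R$ if and only if $y\in R$ and $vy\in\Lambda$. Thus $J=\bar a^{-1}R$.

Call the bordered matrix $Z'$. Then $\Gamma(Z')$ is the volume of $\Lambda'=R^{n+1}+Z'R^{n+1}$. The projection of $\Lambda'$ to $K^n$ is $\Lambda+vR$, which has volume $\Gamma(Z)|R/aR|$. The intersection of $\Lambda'$ with the last coordinate axis is
$$I=R+\{\epsilon v^*x+wy:\ x\in R^n,\ y\in R,\ Zx+vy\in R^n\}.$$

Write $va=x_1-Zx_0$ with $x_0,x_1\in R^n$. The admissible pairs $(x,y)$ are exactly $(x_0c+\ell,\,ac)$ with $c\in R$ and $\ell\in\Lambda^\sharp$. Therefore $I=J+(\epsilon v^*x_0+wa)R$, and
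$$\bar aI=R+(\epsilon x_1^*x_0-x_0^*Zx_0+a\bar aw)R=R+(a\bar aw-w_0)R,$$
where $w_0=x_0^*Zx_0\in S$. So $I$ has volume $|R/aR|\,\Gamma(a\bar aw-w_0)$. Multiplying the two volumes proves the lemma. ∎

**Proposition 2.** *For $n\ge0$, $Z\in\mathcal X_n$ and $\sigma\in\mathbb R$, with $Z'$ as above,*
$$\int_{K^n}\int_S\Gamma(Z')^{-\sigma-n-1}\,dw\,dv=c_n\,\Gamma(Z)^{-\sigma-n}\quad\text{in }(0,\infty].$$

*Proof.* Put $\alpha=\sigma+n+1$. The substitution $w\mapsto a\bar aw-w_0$ contributes a factor $|R/aR|^\theta$, where $\theta=2$ in Sym, $\theta=0$ in Alt, and $\theta=1$ otherwise.

The ideal $aR$ is the annihilator of the class of $v$ in $K^n/\Lambda\cong(K/R)^n$, and each class has volume $\Gamma(Z)$. By Lemma 1 the integral equals
$$\Gamma(Z)^{1-\alpha}\cdot\int_S\Gamma(w)^{-\alpha}dw\cdot\sum_{\xi\in(K/R)^n}|\xi R|^{\theta-2\alpha}.\tag{3}$$

For a discrete valuation ring with residue field of size $h$,
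$$\zeta_n(h,\beta):=\sum_{\xi\in(K/R)^n}|\xi R|^{-\beta}=1+(1-h^{-n})\sum_{j\ge1}h^{j(n-\beta)}=\frac{1-h^{-\beta}}{1-h^{n-\beta}}.$$
For $n\ge1$ this holds when $\beta>n$, and the sum diverges otherwise. Also $\zeta_0=1$. The product of the last two factors in (3) is therefore:

* Mat: $\zeta_1(q,2\alpha)\,\zeta_n(q,2\alpha-1)^2$;
* Sym: $\zeta_1(q,\alpha)\,\zeta_n(q,2\alpha-2)$;
* Alt: $\zeta_n(q,2\alpha)$;
* Her$^u$: $\zeta_1(q,2\alpha)\,\zeta_n(q^2,2\alpha-1)$;
* Her$^r$: $\zeta_1(q,2\alpha)\,\zeta_n(q,2\alpha-1)$.

Substituting $q^{-\alpha}=ut^{n+1}$ gives $c_n$ and its convergence condition. ∎

## 3. Proof of Theorem A

We use the usual Hewitt–Savage argument for ergodicity.

**Lemma 3.** *Let $\mu$ be an invariant probability measure. Suppose that, for every $n$, the principal submatrices indexed by $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$ are independent. Then $\mu$ is ergodic and is an extreme invariant probability measure.*

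*Proof.* Let $\Omega$ be invariant modulo null sets. Approximate it within $\eta$ by an event $\Omega'$ depending on some $Z_n$. The permutation exchanging the two blocks sends $\Omega'$ to an independent event, which also approximates $\Omega$ within $\eta$. Letting $\eta\to0$ gives $\mu(\Omega)=\mu(\Omega)^2$. Consequently, an invariant probability measure absolutely continuous with respect to $\mu$ has constant density. This gives extremality. ∎

**Ergodicity.** For $g\in\mathrm{GL}(\infty,R)$, the row $(x_1,x_2,\dots)g$ again consists of independent uniform elements of $G$. Its Gram matrix is the original one transformed by $g$. Haar measure on $L_\infty$ is also preserved. Hence $\mu_{G,b}$ is invariant, and it satisfies the hypothesis of Lemma 3 by construction.

**Disjointness.** An element $W\in\mathcal X_N/L_N$ defines the $K/R$-valued form $x^*Wy$ on $R^N$. Dividing by its radical gives a linking form $G_W$. The map $x\mapsto Wx$ shows that $|G_W|=\Gamma(W)$.

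In the construction of $\mu_{G,b}$, let $\mathcal E_N$ be the event that $x_1,\dots,x_N$ generate $G$. These events increase to an event of probability one. The form $G_{Z_N}$ is the submodule generated by $x_1,\dots,x_N$, divided by its own radical. Thus
$$\mathcal E_N=\{G_{Z_N}\cong(G,b)\}=\{\Gamma(Z_N)=|G|\}.$$
So $\mu_{G,b}$ is carried by
$$\Omega_{G,b}=\{Z:G_{Z_N}\cong(G,b)\text{ for all large }N\}.$$
These sets are Borel, invariant and disjoint. By Lemma 1, $\Gamma(Z_N)$ is nondecreasing, so $\mathcal E_N=\{\tau\le N\}$ almost surely.

**The formula.** Let $M$ be the right side of (1), and fix $W\in\mathcal X_N/L_N$. We count generating tuples, as in [CL].

A generating $N$-tuple of $(G,b)$ with Gram matrix $W$ is the same thing as an isometry $G_W\to G$. Indeed, since $b$ is nondegenerate, the kernel of the associated surjection $R^N\to G$ is exactly the radical of $W$. Hence there are $|\mathrm{Aut}(G,b)|$ such tuples if $(G,b)\cong G_W$, and none otherwise. Each tuple has probability $|G|^{-N}$. Therefore
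$$M(\tau\le N,\ Z_N\in W)=\Gamma(W)^{-\sigma-N}.\tag{4}$$

Fix $n\le N$ and $W_0\in\mathcal X_n/L_n$. Sum (4) over all $W$ with corner $W_0$. Proposition 2 gives
$$M(\tau\le N,\ Z_n\in W_0)=c_n\cdots c_{N-1}\,\Gamma(W_0)^{-\sigma-n}.$$
Letting $N\to\infty$, monotone convergence yields
$$M(Z_n\in W_0)=C_n\,\Gamma(W_0)^{-\sigma-n}.$$
The corner marginals of $M$ are invariant under translation by $L_n$. They therefore equal $C_nm_n^\sigma$ whenever $C_n<\infty$, so $M=M^\sigma$. Taking $n=0$ gives the total mass.

The event $\{\tau\le n\}$ is invariant under translation by $L_\infty$. Thus (4) says that the restriction of $M$ to this event has $n$-th corner $m_n^\sigma$. This proves (2).

**Uniqueness.** Suppose $M=\int\mu\,d\nu(\mu)$, where each $\mu$ is an ergodic probability measure. Then $\nu$-almost every $\mu$ is carried by exactly one $\Omega_{G,b}$. Restricting to that set represents a finite multiple of $\mu_{G,b}$ as a mixture of invariant probability measures. By extremality this mixture is concentrated at $\mu_{G,b}$, with the mass given in (1). ∎

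## 4. Proof of Theorem B

We use three standard enumerations.

* Over a discrete valuation ring with residue field of size $h$, the module $\bigoplus_jR/\varpi^{\lambda_j}$ has $\prod_kh^{r_k^2}(h^{-1};h^{-1})_{d_k}$ automorphisms [Mac, II (1.6)].
* The proportion of invertible symmetric $d\times d$ matrices over $\mathbb F_q$ is $(t;t)_d/(t^2;t^2)_{\lfloor d/2\rfloor}$, in every characteristic [MW].
* For alternating matrices the proportion is given by the same expression when $d$ is even, and is zero when $d$ is odd. For Hermitian matrices over $\mathbb F_{q^2}$ it is $(t^2;t^2)_d/(-t;-t)_d$. These follow from the orders of the symplectic and unitary groups.

**Part 1.** In Mat, a linking form is a pair of finite $O$-modules in perfect duality. There is one class of each type, and its automorphism group is that of the first module. The formula follows from the first enumeration.

Now let $K$ be a field and $h=|R/\varpi|$. Fix $G=\bigoplus_j e_jR$ with $e_jR\cong R/\varpi^{\lambda_j}$. For the moment we list all cyclic factors in Alt too. By the orbit–stabilizer formula,
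$$\sum_{[b]}\frac1{|\mathrm{Aut}(G,b)|}=\frac{\#\{\text{linking forms on }G\}}{|\mathrm{Aut}\,G|}.\tag{5}$$

First count forms without requiring nondegeneracy. The values $b(e_i,e_j)$ with $i<j$ give $\prod_kh^{r_k(r_k-1)/2}$ choices. The value $b(e_j,e_j)$ ranges over $(S\cap\varpi^{-\lambda_j}R)/(S\cap R)$. The diagonal therefore gives $\prod_kq^{r_k}$ choices in Sym and Her$^u$, one choice in Alt, and $\prod_{k\text{ even}}q^{r_k}$ choices in Her$^r$.

A form is nondegenerate exactly when its radical meets the socle trivially. The socle has basis $e_j\varpi^{\lambda_j-1}$, and $b(e_i,e_j\varpi^{\lambda_j-1})=0$ when $\lambda_i<\lambda_j$. By block triangularity, nondegeneracy is equivalent to the invertibility of all the matrices
$$D_k=\big(\varpi^kb(e_i,e_j)\bmod\varpi\big)_{\lambda_i=\lambda_j=k}.$$

For a uniformly chosen form, the $D_k$ are independent. They are uniform symmetric, alternating or Hermitian matrices in Sym, Alt or Her$^u$, respectively. In Her$^r$, conjugation is trivial on the residue field and $\bar\varpi/\varpi\equiv-1\pmod\varpi$, also when $q$ is even. Elements of $F^\times$ have even valuation in $K$. So $D_k$ is uniform symmetric for even $k$ and uniform alternating for odd $k$.

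The enumerations now show that level $k$ contributes the following factor to (5):
$$\frac{t^{r_k(r_k-1)/2}}{(t^2;t^2)_{\lfloor d_k/2\rfloor}}\ \ (\text{symmetric }D_k),\qquad
\frac{t^{r_k(r_k+1)/2}\,\mathbf 1_{2\mid d_k}}{(t^2;t^2)_{\lfloor d_k/2\rfloor}}\ \ (\text{alternating }D_k),\qquad
\frac{t^{r_k^2}}{(-t;-t)_{d_k}}\ \ (\text{Hermitian }D_k).$$
Multiply by $|G|^{-\sigma}$. In Alt all multiplicities must be even, and we replace $(r_k,d_k)$ by $(2r_k,2d_k)$. This proves part 1.

**Part 2.** When $C_0<\infty$, the functions $A,E,f$ are positive and equal 1 at zero. It suffices to prove
$$\sum_{r'=0}^rE(r-r')A(r')f(r')=f(r).\tag{6}$$
Indeed, (6) says that $P$ is stochastic. Its paths are nonincreasing and reach zero almost surely, because $P(r,0)>0$. Finally, telescoping gives
$$w(\lambda)=A(r_1)f(r_1)\prod_kP(r_k,r_{k+1}).$$

Put $\Phi(m)=1/((Q;Q)_m(yQ;Q)_m)$ and $T_j=y^jQ^{j^2}\Phi(j)$. We use the identity of rational functions
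$$\sum_{j=0}^m\frac{T_j}{(Q;Q)_{m-j}}=\Phi(m).\tag{7}$$
It is a limiting case of the $q$-Chu–Vandermonde sum, and it expresses that Fulman's kernel [F1] is stochastic. It is exactly (6) for Mat, Alt and Her$^u$.

For Sym, take $Q=t^2$ and $y=z/t$, and put $\psi(r)=(1-u)A(r)f(r)$. Then
$$\psi(2j)=(1-uQ^j)T_j,\qquad\psi(2j+1)=uQ^jT_j.$$
Multiply the left side of (6) by $1-u$. For $r=2m+1$ we obtain
$$\sum_{j=0}^m\frac{\psi(2j)+\psi(2j+1)}{(Q;Q)_{m-j}}=\Phi(m).$$
For $r=2m$ we obtain
$$\sum_{j=0}^m\frac{\psi(2j)+(1-Q^{m-j})\psi(2j+1)}{(Q;Q)_{m-j}}=(1-uQ^m)\Phi(m).$$
Both equal $(1-u)f(r)$, which proves (6).

**Part 3.** For odd $q$, symmetric matrices over $F$ are diagonalizable under $\mathrm{GL}(n,O)$, and unimodular ones are classified by rank and discriminant. This gives the stated normal form, with $\delta_k$ determined by the square class of $\det D_k$.

By orbit–stabilizer, conditionally on $\lambda$ the class of $b$ is that of a uniform linking form on $G$. So the $D_k$ may be taken to be independent uniform invertible symmetric matrices. The probability of each of the two discriminants is inversely proportional to the order of its orthogonal group. These orders agree for odd $d$. For even $d$, the split and nonsplit orders have ratio $(q^{d/2}-1):(q^{d/2}+1)$. A form is split exactly when $(-1)^{d/2}$ times its determinant is a square. ∎

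**Remark.** By (4), the $m_n^\sigma$-mass of type $\lambda$ is $w(\lambda)$ times the probability that $n$ uniform elements generate $G$. By Nakayama's lemma, that probability depends only on $n$ and $r_1$. Thus the same kernel $P$, with a different initial law, governs the positive singular numbers at every finite size.

## 5. Proof of Theorem C

We follow Vershik's ergodic method [OV], as do Bufetov and Qiu. Their proof in the symmetric case uses diagonalization and explicit Gauss integrals. We use $2\times2$ blocks and compact subgroups instead.

Write $\|Z\|=\sup|Z_{ij}|$, using the maximum of the two absolute values on $F\times F$. We will use the following fact twice.

**(∗)** *For fixed $n$, the law of the first $n$ columns of a Haar element of $\mathrm{GL}(N,R)$ is within $o(1)$, in total variation, of Haar measure on $\mathrm{Mat}_{N\times n}(R)$ as $N\to\infty$.*

Indeed, the former is the latter conditioned on having full rank modulo each maximal ideal, and the probability of that event tends to one.

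### 5.1. Boundedness and part 3

**Lemma 4.** *An invariant measure with a corner marginal that is finite on compact sets is carried by $\{\|Z\|<\infty\}$.*

*Proof.* Let $B\in\mathcal X_N$ be nonzero, and let $x,y\in R^N$ be independent Haar vectors. Rescaling $B$ and reducing modulo $\varpi$ shows that
$$\mathbb P(|x^*By|=\|B\|)\ge(1-t)^2\ge\tfrac14.$$
Under an invariant probability measure, $Z_N$ has the law of $Z_N[g]$ for an independent Haar $g$. Hence (∗) gives
$$\mathbb P(|Z_{12}|>T)\ge(\tfrac14-o(1))\,\mathbb P(\|Z_N\|>T).$$
It follows that $\mathbb P(\|Z\|>T)\le4\,\mathbb P(|Z_{12}|>T)$. This proves the lemma for finite measures.

In general, suppose the $n$-th marginal is finite on compact sets. The restriction to $\{\|Z_n\|\le T\}$ is finite and is invariant under the general linear group acting on the indices greater than $n$. Hence $(Z_{ij})_{i,j>n}$ is bounded almost everywhere. By permutation invariance, the same holds after deleting any one of three fixed disjoint sets of $n$ indices. Every entry survives at least one of these three deletions, so $Z$ is bounded almost everywhere. ∎

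The sets $\{\|Z\|\le T\}$ are invariant and have finite measure. An ergodic measure as in part 3 is therefore carried by one of them, and is finite. (The complex analogue is due to Bufetov [B2].)

### 5.2. Part 1

Each $\rho_{\mathfrak a,B}$ is invariant, since $Xg$ has the law of $X$ and $U[g]$ has the law of $U$. It is ergodic by Lemma 3.

Conversely, let $\mu$ be an ergodic invariant probability measure, with corner marginals $\mu_n$. By Lemma 4, after multiplying by a power of $\pi$ we may assume $\mu(L_\infty)=1$.

For a character $\chi$ of $L_n$ and an integral form $B$, put
$$\varphi_\chi(B)=\mathbb E\,\chi(B[X]),$$
where $X$ has $n$ columns and independent Haar entries in $R$. The function $\varphi_\chi$ is invariant under congruence and multiplicative under direct sums.

**Step 1: approximation.** The averages of $\chi(Z_n)$ over $\mathrm{GL}(N,R)$ form a reverse martingale. By ergodicity they converge almost surely to $\hat\mu_n(\chi)=\int\chi\,d\mu_n$. There are countably many pairs $(n,\chi)$. Using (∗), we can therefore fix one $Z\in L_\infty$ such that
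$$\hat\mu_n(\chi)=\lim_N\varphi_\chi(Z_{2N})\quad\text{for all }n,\chi.$$

**Step 2: blocks.** Every finite form $B$ is congruent over $R$ to a direct sum of blocks of size at most two. In Mat this follows from the Smith normal form.

In the other classes, suppose $B\neq0$. If a diagonal entry has absolute value $\|B\|$, take it as a $1\times1$ pivot $P$. Otherwise let $P$ be a principal $2\times2$ submatrix containing an entry of absolute value $\|B\|$. In both cases $\|P^{-1}\|=\|B\|^{-1}$, so integral row and column operations split off $P$. Now use induction.

Pairing the blocks of size one, we obtain $\beta_{N,1},\dots,\beta_{N,N}\in L_2$ with
$$\hat\mu_n(\chi)=\lim_N\prod_{i=1}^N\varphi_\chi(\beta_{N,i}).\tag{8}$$

**Step 3: limits of the blocks.** The compact space $L_2$ has countably many clopen subsets. Pass to a subsequence along which
$$\nu(V)=\lim_N\#\{i:\beta_{N,i}\in V\}\in\{0,1,\dots,\infty\}$$
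exists for every clopen $V$. Let $\Sigma$ be the set of points all of whose clopen neighbourhoods have infinite $\nu$-mass. It is closed, and it is nonempty by compactness.

Again by compactness, $\nu(V)<\infty$ whenever $V\cap\Sigma=\varnothing$. On such a set $V$, the finitely additive integer-valued function $\nu$ is a finite sum of point masses. So off $\Sigma$, the function $\nu$ counts a finite or countable family $(\beta_i)$, with only finitely many members outside any neighbourhood of $\Sigma$. Write $\beta_i=\beta_i^\circ+\kappa_i$, where $\beta_i^\circ$ is a nearest point of $\Sigma$. Padding with zeros if necessary, we get a sequence $\kappa_i\to0$.

Let $J_n\subset L_n$ be the closed subgroup generated by all $\beta[X]$ with $\beta\in\Sigma$ and $X\in\mathrm{Mat}_{2\times n}(R)$. We claim that
$$\hat\mu_n(\chi)=\mathbf 1\{\chi|_{J_n}=1\}\prod_i\varphi_\chi(\kappa_i).\tag{9}$$
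Choose $k$ such that $\chi$ is trivial on $\pi^kL_n$. Then $\varphi_\chi$ is constant on the cosets of $\pi^kL_2$.

Suppose $\chi$ is nontrivial on $J_n$. For some $\beta\in\Sigma$, the locally constant function $X\mapsto\chi(\beta[X])$ takes a value other than 1. It takes the value 1 at $X=0$, so $|\varphi_\chi(\beta)|<1$. The number of blocks in $\beta+\pi^kL_2$ tends to infinity, so the limit (8) is zero.

Suppose $\chi$ is trivial on $J_n$. Then $\varphi_\chi=1$ on every coset meeting $\Sigma$. In each of the finitely many other cosets, the number of blocks is eventually constant. So (8) equals $\prod_i\varphi_\chi(\beta_i)$. Since $\chi(\beta_i^\circ[X])=1$ for all $X$, this equals $\prod_i\varphi_\chi(\kappa_i)$. This proves (9).

Thus $\mu_n$ is the convolution of Haar measure on $J_n$ with the law of $(\bigoplus_i\kappa_i)[X]$.

**Step 4: Haar measure on $J_n$.** Let $\mathfrak a$ be the ideal generated by the entries of the elements of $\Sigma$. It is stable under the involution, so it is $0$ or a power of $\varpi R$. For any form $\beta$ we have the polarization identity
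$$\beta[X+X']-\beta[X]-\beta[X']=Y+\epsilon Y^*,\qquad Y=X^*\beta X'.\tag{10}$$
Taking $\beta\in\Sigma$, and taking $X,X'$ to be multiples of matrix units, shows that $H_n(\mathfrak a)\subset J_n$.

Let $\mathcal A$ be the closed subgroup of $L_2$ generated by $\Sigma$. Choose a sequence $\eta_j\to0$ in $\mathcal A$ that generates a dense subgroup. For example, list representatives of the finite groups $(\mathcal A\cap\pi^kL_2)/(\mathcal A\cap\pi^{k+1}L_2)$ for $k=0,1,\dots$.

The matrix $B_0=\bigoplus_j\eta_j$ has entries in $\mathfrak a$. By (10), the map
$$\mathrm{Mat}_{\infty\times n}(R)\to J_n/H_n(\mathfrak a),\qquad X\mapsto B_0[X],$$
is a continuous homomorphism of compact groups. Its image is a closed subgroup containing every $\eta_j[X]$. Since $\beta[X]$ is additive and continuous in $\beta$, the image contains $\beta[X]$ for every $\beta\in\mathcal A$. The homomorphism is therefore surjective and carries Haar measure to Haar measure. Consequently $B_0[X]+U$ is Haar distributed on $J_n$ when $U$ is an independent Haar element of $H_n(\mathfrak a)$.

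The choices of $\mathfrak a$, $\eta_j$ and $\kappa_i$ do not depend on $n$. Hence $\mu=\rho_{\mathfrak a,B}$ with $B=\eta_1\oplus\kappa_1\oplus\eta_2\oplus\kappa_2\oplus\cdots$.

### 5.3. Part 2

After scaling, we may assume all the data are integral. Note that $D\mapsto D[X]$ maps $H_m(\mathfrak a)+\pi^kL_m$ into $H_n(\mathfrak a)+\pi^kL_n$ for every integral $m\times n$ matrix $X$.

**Sufficiency.** Suppose $D=B[g]-B'\in H_\infty(\mathfrak a)+\pi^kL_\infty$. Passing to the limit over the corners of $D$ gives $D[X]\in H_n(\mathfrak a)+\pi^kL_n$ for all $X\in\mathrm{Mat}_{\infty\times n}(R)$. Since $gX$ has the law of $X$, the two measures have the same $n$-th corner modulo $\pi^k$. This holds for all $n$ and $k$, so the measures are equal.

**Necessity.** Suppose the measures are equal, and fix $k$. Choose $m$ so that $B$ and $B'$ vanish modulo $\pi^k$ outside their $m\times m$ corners.

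Modulo $\pi^k$, the support of the $n$-th corner of $\rho_{\mathfrak a,B}$ consists of the matrices $B_m[X]+U$, with $X\in\mathrm{Mat}_{m\times n}(R)$ and $U\in H_n(\mathfrak a)$. The entries of $U$ above the diagonal range freely over $\mathfrak a$. There are only $\exp(O(n))$ choices modulo $\pi^k$ for $X$ and the diagonal of $U$. The logarithm of the size of this support is therefore
$$\binom n2\log\big|(\mathfrak a+\pi^kR)/\pi^kR\big|+O(n).$$
So the measure determines $\mathfrak a+\pi^kR$ for every $k$, and $\mathfrak a=\mathfrak a'$.

Write $\equiv$ for equality modulo $H_m(\mathfrak a)+\pi^kL_m$. Equality of the supports for $n=m$ gives $P,P'\in\mathrm{Mat}_m(R/\pi^k)$ with
$$B_m[P]\equiv B_m',\qquad B_m'[P']\equiv B_m.$$
This matrix ring is finite, so for some $r\ge1$ both $e=(PP')^r$ and $e'=(P'P)^r$ are idempotent. We have $B_m[e]\equiv B_m$ and $eP=Pe'$. Moreover, $P$ maps $\operatorname{im}e'$ isomorphically onto $\operatorname{im}e$, with inverse $P'(PP')^{r-1}$.

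By cancellation for finite modules, $\ker e'\cong\ker e$. Let $g\in\mathrm{GL}(m,R/\pi^k)$ equal $P$ on $\operatorname{im}e'$ and map $\ker e'$ isomorphically onto $\ker e$. Then $eg=Pe'=eP$, so
$$B_m[g]\equiv B_m[eg]=B_m[eP]\equiv B_m[P]\equiv B_m'.$$
Lift $g$ to $\mathrm{GL}(m,R)$ and extend it by the identity. Then $B[g]-B'\in H_\infty(\mathfrak a)+\pi^kL_\infty$. This completes the proof of Theorem C. ∎
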